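\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[bookmarks=false]{hyperref}

\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\svo}{s(V_{0})}
\newcommand{\Gr}[1]{G_{#1}(V_{0})}

\begin{document}

\title{A Short Construction of the Equivariant Tower over Linear Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isometry, Miller splitting, Thom spectrum, polar decomposition, conical resolution}
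\subjclass{55P42,55P91}

\begin{abstract}
For representations $V_{0}$ and $V_{1}$ of a compact Lie group, Ullman constructed a stable tower running from the space of linear isometries $V_{0}\to V_{1}$ down to the sphere, whose fibres are Thom spectra over Grassmannians. We give a short proof of this theorem. We filter a single compact space of pairs of linear maps by rank. Each step of the filtration attaches a disc bundle, and one linear homotopy identifies the result with a suspension of the space of isometries. We then show that the new tower is equivalent to the original one, and that it splits precisely when $V_{0}$ embeds in $V_{1}$. This settles a conjecture of Ullman.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Introduction}

Fix a compact Lie group $G$ and finite dimensional unitary $G$--representations $V_{0}$ and $V_{1}$ with $d:=\dim V_{0}\leqslant\dim V_{1}$. The linear isometries $V_{0}\to V_{1}$ form a compact space $\Ell=\Ell(V_{0},V_{1})$, on which $G$ acts by conjugation. Our purpose is to give a short proof of Ullman's description of the equivariant stable homotopy type of $\Ell$.

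Let $\Gr{k}$ be the Grassmannian of $k$--planes in $V_{0}$ and $T$ its tautological bundle. If $V$ is a Hermitian space or bundle then $s(V)$ denotes the real vector space or bundle of its self-adjoint endomorphisms. The virtual bundle $\Hom(T,V_{1})-\Hom(T,V_{0})$ is abbreviated to $\Hom(T,V_{1}-V_{0})$.

\begin{introtheorem}[Ullman \cite{Ullman}]\label{IntroTower}
The projection $\Ell_{+}\to S^{0}$ factors as a natural tower of $G$--spectra
\[
\Ell_{+}=X_{d}\to X_{d-1}\to\ldots\to X_{1}\to X_{0}=S^{0}
\]
in which $X_{k}\to X_{k-1}$ has homotopy fibre $\Gr{k}^{\Hom(T,V_{1}-V_{0})\oplus s(T)}$.
\end{introtheorem}

For the trivial group these fibres are the summands in Miller's stable splitting of Stiefel manifolds \cite{Miller}. Crabb \cite{Crabb} made that splitting equivariant, Arone \cite{Arone} recovered it by orthogonal calculus, and Schwede \cite{Schwede} gave a global version for infinite Stiefel manifolds. All of these results use a filtration defined by a chosen isometry. In Theorem~\ref{IntroTower} there need not be any $G$--fixed isometry to choose.

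The only earlier proof we know is the one in \cite{Ullman} and \cite{UllmanPhD}. It first defines the stages of the tower as spaces of partial isometries and then calculates the cofibres of the maps between them. This requires an extension of the functional calculus, a homotopy classification of face-preserving maps of eigenvalue spaces, an explicit neighbourhood deformation with a degree calculation, and a fibrewise argument to pass from the top of the tower to the other stages.

We start instead from the compact space
\[
B:=\{(\alpha,\gamma)\in\svo\times\Hom(V_{0},V_{1}):0\leqslant\alpha\leqslant1,\ \|\gamma\|\leqslant1,\ \gamma\alpha=0\}
\]
and collapse the subspace $A$ on which $\alpha$ or $\gamma$ has norm one. The dimension of $\Ker\alpha$ filters $B/A$, and each step attaches a disc bundle over a Grassmannian. The cofibre sequences therefore exist by construction. What remains is to recognize $B/A$ as $S^{\svo}\wedge\Ell_{+}$. This follows from polar decomposition and a single straight-line homotopy. The argument uses no result of \cite{Ullman} or of the other papers above.

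The closest precedent for $B$ is Vassiliev's conical resolution of the variety of singular operators \cite{Vassiliev91,Vassiliev99}. It gives a homological form of Miller's splitting, and it is applied to the homology of Stiefel manifolds in \cite{Vassiliev14}. Vassiliev pairs a singular operator $\gamma$ with a point in the order complex of nonzero subspaces of $\Ker\gamma$. The spectral flag of our $\alpha$ plays the same role, so $B$ may be seen as a linear-algebraic form of the mapping cylinder of his resolution. The use of polar decomposition to suspend $\Ell_{+}$ by $\svo$ comes from \cite{Miller} and \cite{Crabb}. Our comparison map $q$ resembles the parametrization in \cite[Lemma 4.5]{Ullman}, but it cuts the spectrum of an operator at zero rather than at one of its own eigenvalues.

Two further results come cheaply from this model. Neither is needed for Theorem~\ref{IntroTower}. The first says that we have built the same tower as Ullman.

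\begin{introtheorem}\label{IntroComparison}
The tower constructed here is equivalent to the tower of \cite{Ullman}. The equivalence is induced by a strictly commuting ladder of homotopy equivalences of based $G$--spaces.
\end{introtheorem}

Ullman conjectured that his tower splits when $V_{0}$ is a subrepresentation of $V_{1}$, and proved this for $d=2$. He also showed that this condition is necessary when $G$ is connected. We remove both restrictions.

\begin{introtheorem}\label{IntroSplitting}
The tower splits if and only if $V_{0}$ is isomorphic to a subrepresentation of $V_{1}$. In that case the $k$th stage of Miller's filtration of $\Ell_{+}$ maps to $X_{k}$ by a stable equivalence.
\end{introtheorem}

Section~\ref{Conventions} fixes notation and proves two elementary lemmas. Section~\ref{Tower} constructs the tower and completes the proof of Theorem~\ref{IntroTower}. Theorem~\ref{IntroComparison} is proved in Section~\ref{Comparison} and Theorem~\ref{IntroSplitting} in Section~\ref{Splitting}. Numbered references to \cite{Ullman} are to its arXiv version.

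\section{Conventions}\label{Conventions}

All maps and homotopies of spaces are equivariant, and they are based when the spaces are. We set $X/\emptyset:=X_{+}$. Stable statements are made in the homotopy category of $G$--spectra indexed on a complete universe, and we often omit $\Sigma^{\infty}$.

Linear maps carry the operator norm and direct sums carry the maximum norm. A normed $G$--vector bundle $E$ over a compact space $K$ has a closed unit disc bundle $D(E)$ and a unit sphere bundle $S(E)$. The radial collar makes $S(E)\subseteq D(E)$ a $G$--cofibration, and $D(E)/S(E)$ is the Thom space $K^{E}$. In particular
\[
S^{s(V)}=D(s(V))/S(s(V)).
\]
Here $D(s(V))$ consists of the self-adjoint operators with eigenvalues in $[-1,1]$, and $S(s(V))$ consists of those among them that have $1$ or $-1$ as an eigenvalue. For $W\leqslant V_{0}$ we write $\gamma\oplus\gamma'$ for the linear map on $V_{0}$ that is $\gamma$ on $W$ and $\gamma'$ on $W^{\bot}$.

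If $\beta$ is self-adjoint and $f$ is a continuous real function then $f(\beta)$ is obtained by applying $f$ to the eigenvalues of $\beta$. This depends continuously on $(f,\beta)$ and commutes with unitary conjugation. The functions $x_{\pm}:=\max(\pm x,0)$ give operators $\beta_{\pm}\geqslant0$ with $\beta=\beta_{+}-\beta_{-}$ and $\beta_{+}\beta_{-}=0$. For $\gamma\in\Hom(V_{0},V_{1})$ we put $|\gamma|:=(\gamma^{\dag}\gamma)^{1/2}$. As $\dim V_{0}\leqslant\dim V_{1}$, there is a polar decomposition $\gamma=\theta|\gamma|$ with $\theta\in\Ell$.

For $x\in[-1,1]$ and $t\in[0,1]$ define
\[
u_{t}(x):=(1-t)x+t(2x_{+}-1),\qquad v_{t}(x):=(1-t)x+t(1-2x_{-}).
\]
These are nondecreasing self-maps of $[-1,1]$ that fix $\pm1$ and satisfy $u_{t}(x)\leqslant x\leqslant v_{t}(x)$. Because they fix $\pm1$, they define homotopies of $S^{s(V)}$ that start at the identity.

\subsection{Technical results}

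The first lemma is the familiar argument that collapsing a contractible subcomplex is a homotopy equivalence; compare \cite[Proposition 0.17]{Hatcher}.

\begin{lemma}\label{descent}
Let $p\co X\to Y$ be a quotient map of based $G$--spaces and let $h_{t}\co X\to X$ be a homotopy with $h_{0}=1$. Suppose that each $h_{t}$ carries fibres of $p$ into fibres of $p$, and that $h_{1}$ is constant on each fibre. Then $p$ is a homotopy equivalence, with homotopy inverse the map $\kappa$ defined by $\kappa p=h_{1}$.
\end{lemma}

\begin{proof}
Both $p$ and $p\times1_{[0,1]}$ are quotient maps. So $\kappa$ is continuous, and there is a homotopy $\bar{h}_{t}\co Y\to Y$ with $\bar{h}_{t}p=ph_{t}$. We have $\kappa p=h_{1}\simeq1$. Also $p\kappa p=\bar{h}_{1}p$, whence $p\kappa=\bar{h}_{1}\simeq1$.
\end{proof}

The second is the bundle identity of \cite[Lemma 4.12]{Ullman}, whose proof we recall.

\begin{lemma}\label{bundles}
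Let $E_{k}$ be the $G$--bundle $\Hom(T,V_{1})\oplus s(T^{\bot})$ over $\Gr{k}$. Then
\[
S^{-\svo}\wedge\Gr{k}^{E_{k}}\simeq\Gr{k}^{\Hom(T,V_{1}-V_{0})\oplus s(T)}.
\]
\end{lemma}

\begin{proof}
Block decomposition gives $\svo\cong s(T)\oplus\Hom(T,T^{\bot})\oplus s(T^{\bot})$, and $\End(T)=s(T)\oplus i\,s(T)$. Hence
\[
\svo\oplus s(T)\cong\End(T)\oplus\Hom(T,T^{\bot})\oplus s(T^{\bot})\cong\Hom(T,V_{0})\oplus s(T^{\bot}).
\]
So $s(T^{\bot})-\svo\cong s(T)-\Hom(T,V_{0})$ as virtual $G$--bundles. Now add $\Hom(T,V_{1})$.
\end{proof}

\section{The stable tower}\label{Tower}

We prove Theorem~\ref{IntroTower} in the following form, which is \cite[Theorem 4.1]{Ullman}.

\begin{theorem}\label{Main}
There is a natural tower of $G$--spectra
\[
\Ell_{+}=X_{d}\overset{\pi_{d}}{\to}X_{d-1}\to\ldots\to X_{1}\overset{\pi_{1}}{\to}X_{0}=S^{0}
\]
with the following properties.
\begin{enumerate}
\item The composite $\Ell_{+}\to S^{0}$ is induced by the map from $\Ell$ to a point.
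\item For $1\leqslant k\leqslant d$ there is a cofibre sequence
\[
\Gr{k}^{\Hom(T,V_{1}-V_{0})\oplus s(T)}\to X_{k}\overset{\pi_{k}}{\to}X_{k-1}\to\Gr{k}^{\Real\oplus\Hom(T,V_{1}-V_{0})\oplus s(T)}.
\]
\end{enumerate}
\end{theorem}

\begin{definition}\label{TheSpaces}
Let $G$ act by conjugation on the compact Hausdorff spaces
\begin{align*}
B&:=\{(\alpha,\gamma)\in\svo\times\Hom(V_{0},V_{1}):0\leqslant\alpha\leqslant1,\ \|\gamma\|\leqslant1,\ \gamma\alpha=0\},\\
A&:=\{(\alpha,\gamma)\in B:\|\alpha\|=1\text{ or }\|\gamma\|=1\},\\
B_{k}&:=A\cup\{(\alpha,\gamma)\in B:\dim\Ker\alpha\geqslant k\}.
\end{align*}
Thus $B=B_{0}\supseteq B_{1}\supseteq\ldots\supseteq B_{d+1}=A$. Put $Y_{k}:=B/B_{k+1}$, so that the collapse maps form a tower
\[
B/A=Y_{d}\to Y_{d-1}\to\ldots\to Y_{0}.
\]
\end{definition}

For example, if $d=1$ then $B$ is a disc with an interval attached at its centre. The space $Y_{1}$ is a sphere with its poles joined by an arc, and $Y_{0}$ is the circle obtained by collapsing that sphere.

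\subsection{The steps of the filtration}

We write points of the bundle $E_{k}$ of Lemma~\ref{bundles} as triples $(W,\gamma,\psi)$, with $W\in\Gr{k}$, $\gamma\in\Hom(W,V_{1})$ and $\psi\in s(W^{\bot})$.

\begin{proposition}\label{cells}
For $0\leqslant k\leqslant d$ the map
\[
c_{k}\co D(E_{k})\to B_{k},\qquad(W,\gamma,\psi)\mapsto\left(0\oplus\tfrac{1}{2}(1-\psi),\ \gamma\oplus0\right)
\]
exhibits $B_{k}$ as the result of attaching $D(E_{k})$ to $B_{k+1}$ along $S(E_{k})$. Hence $B_{k+1}\subseteq B_{k}$ is a $G$--cofibration and $B_{k}/B_{k+1}\cong\Gr{k}^{E_{k}}$.
\end{proposition}

\begin{proof}
The point $c_{k}(W,\gamma,\psi)$ lies in $A$ exactly when $\|\gamma\|=1$ or $-1$ is an eigenvalue of $\psi$. The kernel of its first coordinate contains $W$, and is larger than $W$ exactly when $1$ is an eigenvalue of $\psi$. Thus $c_{k}^{-1}(B_{k+1})=S(E_{k})$.

Let $(\alpha,\gamma)\in B_{k}\setminus B_{k+1}$. Then $W:=\Ker\alpha$ has dimension $k$, and the equation $\gamma\alpha=0$ says that $\gamma$ vanishes on $\IM\alpha=W^{\bot}$. So $(\alpha,\gamma)$ has exactly one preimage, namely $(W,\gamma|_{W},1-2\alpha|_{W^{\bot}})$. It follows that
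\[
B_{k+1}\cup_{S(E_{k})}D(E_{k})\to B_{k}
\]
is a continuous bijection from a compact space to a Hausdorff space, and so is a homeomorphism.
\end{proof}

\subsection{The ends of the tower}

Write
\[
M:=S^{\svo}\wedge\Ell_{+}=\big(D(\svo)\times\Ell\big)\big/\big(S(\svo)\times\Ell\big).
\]

\begin{proposition}\label{top}
The formula $q(\beta,\theta):=(\beta_{-},\theta\beta_{+})$ defines a homotopy equivalence $q\co M\to B/A$.
\end{proposition}

\begin{proof}
Since $\beta_{+}\beta_{-}=0$, the formula gives a map $D(\svo)\times\Ell\to B$. We check that it is onto. Given $(\alpha,\gamma)\in B$, write $\gamma=\theta|\gamma|$ with $\theta\in\Ell$. As $\theta$ is injective we have $|\gamma|\alpha=0$, so the nonnegative operators $|\gamma|$ and $\alpha$ have orthogonal images. Thus $\beta:=|\gamma|-\alpha$ has $\beta_{+}=|\gamma|$ and $\beta_{-}=\alpha$, and $q(\beta,\theta)=(\alpha,\gamma)$.

Conversely, $q(\beta,\theta)=(\alpha,\gamma)$ forces $\beta=|\gamma|-\alpha$ and $\|\beta\|=\max(\|\alpha\|,\|\gamma\|)$. Therefore the preimage of $A$ is $S(\svo)\times\Ell$, and
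\begin{equation}\label{fibres}
q(\beta,\theta)=q(\beta',\theta')\iff\beta=\beta'\text{ and }\theta=\theta'\text{ on }\IM\beta_{+}.
\end{equation}
We obtain a surjection $q\co M\to B/A$ of compact Hausdorff spaces, hence a quotient map. Its fibre over the basepoint is a single point and its other fibres are given by \eqref{fibres}.

Now apply Lemma~\ref{descent} to the homotopy $h_{t}(\beta,\theta):=(u_{t}(\beta),\theta)$ of $M$. Since $u_{t}(x)\leqslant x$ we have $\IM u_{t}(\beta)_{+}\subseteq\IM\beta_{+}$, so $h_{t}$ carries fibres into fibres. If $\beta$ is positive definite then the fibre through $(\beta,\theta)$ is a single point. If not, then $u_{1}(\beta)=2\beta_{+}-1$ has $-1$ as an eigenvalue, and $h_{1}$ sends the whole fibre to the basepoint. In both cases $h_{1}$ is constant on the fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Set $X_{k}:=S^{-\svo}\wedge\Sigma^{\infty}Y_{k}$ and let $\pi_{k}$ be induced by the collapse $Y_{k}\to Y_{k-1}$. By Proposition~\ref{cells} all the inclusions $B_{k}\subseteq B$ are $G$--cofibrations, so there are cofibre sequences of well-pointed $G$--spaces
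\[
\Gr{k}^{E_{k}}\cong B_{k}/B_{k+1}\to Y_{k}\to Y_{k-1}.
\]
Applying $S^{-\svo}\wedge\Sigma^{\infty}(-)$ and Lemma~\ref{bundles} gives the sequences in (2).

Proposition~\ref{top} identifies $X_{d}$ with $\Ell_{+}$. The case $k=0$ of Proposition~\ref{cells} identifies $Y_{0}=B_{0}/B_{1}$ with $S^{\svo}$ by $(\alpha,\gamma)\mapsto1-2\alpha$, and hence identifies $X_{0}$ with $S^{0}$. The composite $M\to Y_{d}\to Y_{0}$ is then
\[
(\beta,\theta)\mapsto1-2\beta_{-}=v_{1}(\beta).
\]
The homotopy $v_{t}$ joins this to the projection $(\beta,\theta)\mapsto\beta$, which proves (1).

No choices were made. Every space, map and homotopy above is natural for isometric isomorphisms of $V_{0}$ and isometric embeddings of $V_{1}$, and is compatible with restriction along group homomorphisms.
\end{proof}

\section{Comparison with the original tower}\label{Comparison}

We recall the spaces $\tilde{X}_{k}$ of \cite[Definitions 4.2--4.7]{Ullman}. For $0\leqslant k<d$ let $e(\beta)$ be the $(k+1)$st largest eigenvalue of $\beta\in\svo$, counted with multiplicity. Let $P_{k}(\beta)$ be the sum of the eigenspaces with eigenvalue greater than $e(\beta)$, and put $P_{d}(\beta):=V_{0}$. Identify $(\beta,\theta)$ with $(\beta,\theta')$ in $\svo\times\Ell$ when $\theta=\theta'$ on $P_{k}(\beta)$. Then $\tilde{X}_{k}$ is the one-point compactification of the quotient, and Ullman's tower is $S^{-\svo}\wedge\Sigma^{\infty}\tilde{X}_{k}$.

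Applying an increasing homeomorphism $\Real\cong(-1,1)$ to eigenvalues does not alter $P_{k}$. We may therefore view $\tilde{X}_{k}$ as the quotient of $M$ by the same relation. Theorem~\ref{IntroComparison} takes the following form.

\begin{theorem}\label{SameTower}
The map $q$ induces homotopy equivalences $\tilde{X}_{k}\to Y_{k}$ for $0\leqslant k\leqslant d$, which commute strictly with the maps in the two towers.
\end{theorem}

\begin{proof}
The case $k=d$ is Proposition~\ref{top}, so let $k<d$. By \eqref{fibres}, $Y_{k}$ is obtained from $M$ by collapsing the pairs with $e(\beta)\geqslant0$ to the basepoint and identifying $(\beta,\theta)$ with $(\beta,\theta')$ when $\theta=\theta'$ on $\IM\beta_{+}$. If $e(\beta)<0$ then $\IM\beta_{+}\subseteq P_{k}(\beta)$. Hence $q$ induces quotient maps
\[
\tilde{X}_{k}\to\tilde{X}_{k}/N\to Y_{k},
\]
where $N$ consists of the basepoint and the classes with $e(\beta)\geqslant0$. The maps in both towers are induced by the identity of $M$, so the resulting ladder commutes.

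We apply Lemma~\ref{descent} to each of the two quotient maps. If $f$ is nondecreasing then $e(f(\beta))=f(e(\beta))$ and $P_{k}(f(\beta))\subseteq P_{k}(\beta)$. So a continuous family of nondecreasing self-maps of $[-1,1]$ fixing $\pm1$ acts on $\tilde{X}_{k}$, even if the family depends on $\beta$.

For the first map use $v_{t}$. It preserves $N$ because $v_{t}(x)\geqslant x$, and $v_{1}$ sends $N$ to the basepoint because $v_{1}(x)=1$ for $x\geqslant0$.

For the second map put $\epsilon:=\min(e(\beta),0)$ and use
\[
w_{t}(x):=(1-t)x+t\big(\min(x,\epsilon)+(1-\epsilon)x_{+}\big).
\]
This function is nondecreasing and fixes $\pm1$ and $e(\beta)$, so it acts on $\tilde{X}_{k}/N$. It satisfies $w_{t}(x)\leqslant x$, so it carries fibres over $Y_{k}$ into fibres. Finally, when $e(\beta)<0$ we have $w_{1}(x)>e(\beta)$ exactly for $x>0$. Thus $P_{k}(w_{1}(\beta))=\IM\beta_{+}$, and $w_{1}$ is constant on fibres.
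\end{proof}

\section{The subrepresentation case}\label{Splitting}

We say that the tower \emph{splits} if every $\pi_{k}$ has a section in the stable homotopy category. We use two standard properties of the geometric fixed point functors $\Phi^{H}$, for $H$ a closed subgroup of $G$. They satisfy $\Phi^{H}\Sigma^{\infty}X\simeq\Sigma^{\infty}X^{H}$, and together they detect equivalences.

\begin{theorem}\label{Splits}
The tower splits if and only if there is a $G$--equivariant isometry $I\co V_{0}\to V_{1}$. Given such an $I$, let $V_{2}$ be the orthogonal complement of its image. Then there are equivalences
\[
X_{k}\simeq\bigvee_{j=0}^{k}\Gr{j}^{\Hom(T,V_{2})\oplus s(T)}
\]
under which each $\pi_{k}$ collapses the last summand.
\end{theorem}

\begin{proof}
If the tower splits then $S^{0}$ is a stable retract of $\Ell_{+}$. Applying $\Phi^{G}$ shows that $\Ell^{G}$ is nonempty, so $I$ exists.

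Conversely, suppose that $I$ is given. For $(W,\gamma,\psi)\in D(E_{k})$ put $\Gamma:=\gamma\oplus I\psi_{+}\co V_{0}\to V_{1}$, and define
\[
\sigma_{k}\co\Gr{k}^{E_{k}}\to B_{k}/A,\qquad
(W,\gamma,\psi)\mapsto\begin{cases}(0\oplus\psi_{-},\ \Gamma)&\text{if }\|\Gamma\|\leqslant1,\\ \text{basepoint}&\text{if }\|\Gamma\|\geqslant1.\end{cases}
\]
The first value lies in $B_{k}$ because $\psi_{+}\psi_{-}=0$, and the two cases agree where they overlap. The sphere bundle goes to the basepoint because $\|\Gamma\|\geqslant\max(\|\gamma\|,\|\psi_{+}\|)$.

We claim that the composite of $\sigma_{k}$ with the collapse to $B_{k}/B_{k+1}\cong\Gr{k}^{E_{k}}$ is
\[
(W,\gamma,\psi)\mapsto(W,\gamma,v_{1}(\psi)).
\]
If $\psi$ is negative definite then $\sigma_{k}(W,\gamma,\psi)=c_{k}(W,\gamma,v_{1}(\psi))$. Otherwise $\psi_{-}$ is singular and $v_{1}(\psi)$ has $1$ as an eigenvalue, so both maps give the basepoint. This proves the claim, and $v_{t}$ shows that the composite is homotopic to the identity.

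The map $\sigma_{k}$ becomes constant in $Y_{k-1}$. So the $\sigma_{j}$ assemble into maps
\begin{equation}\label{wedge}
\bigvee_{j=0}^{k}\Gr{j}^{E_{j}}\to Y_{k},
\end{equation}
under which collapsing the last summand corresponds to $Y_{k}\to Y_{k-1}$. By the claim, induction on $k$ and the five lemma, these are stable equivalences. Desuspend and apply Lemma~\ref{bundles}.
\end{proof}

\subsection{The Miller filtration}

Keep $I$ and $V_{2}$ as above and let $F_{k}:=\{\theta\in\Ell:\rank(\theta-I)\leqslant k\}$. The last result is \cite[Conjecture 6.1]{Ullman}; by Theorem~\ref{SameTower} it does not matter which model of the tower is used. Here, and only here, we use Miller's theorem \cite{Miller} in its equivariant form (\cite[Section 1]{Crabb}, see also \cite[Appendix A]{UllmanPhD}). It provides an equivalence of $G$--spectra
\begin{equation}\label{MillerCrabb}
(F_{k})_{+}\simeq\bigvee_{j=0}^{k}\Gr{j}^{\Hom(T,V_{2})\oplus s(T)}.
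\end{equation}

\begin{theorem}\label{Conjecture}
The composite $r_{k}\co(F_{k})_{+}\to\Ell_{+}\to X_{k}$ is a stable equivalence.
\end{theorem}

\begin{proof}
Let $\kappa\co B/A\to M$ be the homotopy inverse of $q$ supplied by the proof of Proposition~\ref{top}. We first deform $\kappa\sigma_{j}$ into $S^{\svo}\wedge(F_{j})_{+}$. Let $U$ be the open set of triples $(W,\gamma,\psi)$ for which $\Gamma$ is injective and $\|\Gamma\|<1$. The map $\kappa\sigma_{j}$ is the basepoint outside $U$, and on $U$ it equals $(2|\Gamma|-1,\Gamma|\Gamma|^{-1})$.

On $U$ the operator $\psi$ is positive definite, so $\Gamma(W^{\bot})=I(W^{\bot})$. Hence the component $\gamma'$ of $\gamma$ orthogonal to $I(W^{\bot})$ is injective, and so is
\[
\Gamma_{t}:=\big((1-t)\gamma+t\gamma'\big)\oplus I\psi
\]
for all $t\in[0,1]$. Take the homotopy that is $(2|\Gamma|-1,\Gamma_{t}|\Gamma_{t}|^{-1})$ on $U$ and the basepoint elsewhere. It is continuous because its first coordinate does not move and $\Ell$ is compact. The map $\Gamma_{1}$ sends $W$ and $W^{\bot}$ to orthogonal subspaces, so $|\Gamma_{1}|=|\gamma'|\oplus\psi$. Thus $\Gamma_{1}|\Gamma_{1}|^{-1}$ agrees with $I$ on $W^{\bot}$ and lies in $F_{j}$, as required.

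Since $q\kappa\simeq1$, the stable equivalence \eqref{wedge} factors up to homotopy through $S^{\svo}\wedge(F_{k})_{+}\to Y_{k}$. Therefore $r_{k}$ has a section. By \eqref{MillerCrabb} and Theorem~\ref{Splits}, the source and target of $r_{k}$ are both equivalent to the suspension spectrum of one finite $G$--complex. For each closed subgroup $H$, the map $\Phi^{H}r_{k}$ of finite spectra thus induces surjections between isomorphic finitely generated homology groups. Such surjections are isomorphisms. So every $\Phi^{H}r_{k}$ is an equivalence, and hence so is $r_{k}$.
\end{proof}

Theorems~\ref{Splits} and~\ref{Conjecture} together give Theorem~\ref{IntroSplitting}.

\end{document}
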